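# Hausdorff pseudoradial extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sleziak proved that every $T_1$-space embeds in a pseudoradial $T_1$-space. We construct Hausdorff extensions. In ZFC, the space $\omega\cup\{p\}$ embeds in a Hausdorff pseudoradial space for every ultrafilter $p$. If $\mathfrak c<\aleph_\omega$ or $\mathfrak a=\mathfrak c$, so does every regular space with a countable network. Previously, Hausdorff extensions were known for countable spaces with one non-isolated point, assuming $\mathfrak p=\mathfrak c$. We show that restrictions on the embedded space are unavoidable. We also answer the Hausdorff case of a question of Dow and Juhász.

## 1. Introduction

A subset of a space is *radially closed* if it contains all limits of its transfinite sequences. A space is *pseudoradial* if every radially closed set is closed. It suffices to consider sequences indexed by infinite regular cardinals, and we always do so. Regular spaces are assumed to be $T_1$.

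Arhangel'skiĭ, Isler and Tironi [AIT] asked whether every space is a subspace of a pseudoradial space. The best previous results known to me are these.

* Sleziak [Sl] proved that every space, $T_0$-space or $T_1$-space embeds in a pseudoradial space of the same kind. He notes that the version without separation axioms is also in Murtinová's master's thesis.
* Zhou [Z] proved, assuming $\mathfrak p=\mathfrak c$, that every countable Hausdorff space with one non-isolated point embeds in a Hausdorff pseudoradial space.
* Dow and Zhou [DZ] proved under CH that every subspace $\omega\cup\{p\}$ of $\beta\omega$ embeds in a regular pseudoradial space. They also gave a model in which this fails for every P-point $p$.

Our first result needs no additional axioms.

**Theorem A (ZFC).** *For every free ultrafilter $p$ on $\omega$, the space $\omega\cup\{p\}$ is a dense subspace of a Hausdorff pseudoradial space. The same holds for every countable regular space in which the filter of deleted neighbourhoods of each non-isolated point is an intersection of countably many ultrafilters.*

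By [DZ], ZFC cannot in general provide a regular extension here.

Call a space $X$ *admissible* if it is regular and countably tight, $|X|\le\mathfrak c$, and it has countable Hausdorff pseudocharacter. The last condition means that each $x$ has open neighbourhoods $U_0(x)\supseteq U_1(x)\supseteq\cdots$ such that, whenever $x\ne y$, we have $U_n(x)\cap U_n(y)=\emptyset$ for some $n$.

A regular space with a countable network is hereditarily separable and has a coarser second countable Hausdorff topology, so it is admissible. Examples are all countable regular spaces, $C_p([0,1])$, and separable Banach spaces with the weak topology.

**Theorem B.** *Assume $\mathfrak c<\aleph_\omega$ or $\mathfrak a=\mathfrak c$. Then every admissible space is a dense subspace of a Hausdorff pseudoradial space. For countable regular spaces, the weaker assumption $\mathsf R(\omega)$ of Section 2 suffices.*

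Since $\mathfrak p\le\mathfrak a$, this both weakens the hypothesis of Zhou's theorem and enlarges its class of spaces. I do not know whether Theorem B holds in ZFC. The principle $\mathsf R(\omega)$ is a form of the open conjecture that every dense family of infinite subsets of $\omega$ contains a completely separable MAD family.

For arbitrary spaces, $T_1$ in Sleziak's theorem cannot be strengthened even to uniqueness of sequential limits. Regularity also cannot be omitted from Theorems A and B.

**Theorem C (ZFC).**

1. *If $\omega\subseteq X\subseteq\beta\omega$ and $X\setminus\omega$ is dense in $\omega^*$, then $X$ embeds in no pseudoradial space in which every $\omega$-sequence has at most one limit.*
2. *Some countable Hausdorff space embeds in no Hausdorff pseudoradial space.*

Dow and Juhász [DJ] ask whether ZFC provides a "regular (or just Hausdorff)" separable pseudoradial space of cardinality greater than $\mathfrak c$. They obtain regular examples when $\mathfrak c\le\aleph_2$. The Hausdorff case has a short solution. We do not settle the regular case.

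**Theorem D (ZFC).** *There is a separable Hausdorff pseudoradial space of cardinality $2^{\mathfrak c}$.*

Theorems A and B follow from a single ZFC embedding criterion, Theorem 4.1.

## 2. Almost disjoint families

A set $W$ *hits* $A$ if $W\cap A$ is infinite. An almost disjoint (AD) family of countably infinite sets is *rich* if every set that hits infinitely many members hits at least $\mathfrak c$ members. This property is also called having true cardinality $\mathfrak c$.

A family $\mathcal D\subseteq[D]^\omega$ is *open dense* if it is closed under infinite subsets and every infinite subset of $D$ contains a member of $\mathcal D$. Consider the following principle.

> $\mathsf R(D)$: every open dense $\mathcal D\subseteq[D]^\omega$ contains a rich AD family that is maximal, in the sense that every infinite subset of $D$ hits a member.

Shelah proved that $\mathfrak c<\aleph_\omega$ implies $\mathsf R(\omega)$ [Sh, Conclusion 0.2(2) and Definition 0.3(4)]. The next lemma uses standard arguments about saturated families; compare [GJS].

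**Lemma 2.1.** *If $\mathfrak c<\aleph_\omega$ or $\mathfrak a=\mathfrak c$, then $\mathsf R(D)$ holds whenever $\omega\le|D|\le\mathfrak c$.*

*Proof.* Suppose $\mathfrak a=\mathfrak c$. List $[D]^\omega$ as $(W_\alpha)_{\alpha<\mathfrak c}$, with each set appearing $\mathfrak c$ times. At stage $\alpha$, do nothing if finitely many previously chosen sets almost cover $W_\alpha$. Otherwise use $\alpha<\mathfrak a$ to choose a member of $\mathcal D$ inside $W_\alpha$ that is almost disjoint from all previous choices. The resulting family is maximal. A countable set hitting infinitely many members is never almost covered, so it contains $\mathfrak c$ members.

Suppose $\mathfrak c<\aleph_\omega$. Starting from Shelah's theorem, we deduce $\mathsf R(\omega_{n+1})$ from $\mathsf R(\omega_0),\dots,\mathsf R(\omega_n)$. Let $\mathcal D$ be given. For $\delta<\omega_{n+1}$ of cofinality $\omega$, a *ladder* is a cofinal subset of $\delta$ of order type $\omega$. Choose a rich maximal AD family on $\delta$ consisting of members of $\mathcal D$ that are either bounded in $\delta$ or ladders. Let $\mathcal A_\delta$ consist of its ladders. Every ladder in $\delta$ hits a member of $\mathcal A_\delta$, so $\bigcup_\delta\mathcal A_\delta$ is a maximal AD family.

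Let $W$ hit distinct sets $A_k\in\mathcal A_{\delta_k}$. We may assume that $(\delta_k)$ is constant or strictly increasing.

If it is constantly $\delta$, take $\gamma_k\nearrow\delta$. The ladder $\bigcup_k((W\cap A_k)\setminus\gamma_k)$ hits every $A_k$ and no bounded set. It therefore hits $\mathfrak c$ members of $\mathcal A_\delta$.

If $\delta_k\nearrow\delta$, then $W\cap\delta$ remains cofinal in $\delta$ after removing finitely many ladders. Hence $W$ hits infinitely many members of $\mathcal A_\delta$, and the first case applies. ∎

The next lemma combines the towers of Balcar and Vojtáš [BV] with a tree construction of the kind used for completely separable AD families [BDS, Si].

**Lemma 2.2 (ZFC).** *Let $G$ be a zero set of $\omega^*$ and let $\Pi\subseteq G$ be countable. There is a rich AD family $\mathcal A$ on $\omega$ such that $A^*\subseteq G$ for all $A\in\mathcal A$, and every member of every $p\in\Pi$ hits infinitely many members of $\mathcal A$. In particular, infinite rich AD families exist.*

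*Proof.* We work in $\omega^*$, where every nonempty zero set has nonempty interior. The letter $W$ denotes a clopen set.

Say that $W$ *approaches* $Z$ if $\overline{W\setminus Z}$ meets $Z$. A *tower in $Z$* is an increasing sequence $(T_\xi)_{\xi<\tau}$ of clopen subsets of $\omega^*$ contained in $Z$, where $\tau$ is regular and uncountable. Say that $W$ is *unbounded* in the tower if for every $\xi$ there is $\eta$ such that $W$ meets $T_\eta\setminus T_\xi$.

**(a)** *Every zero set $Z$ has a tower in which every $W$ approaching $Z$ is unbounded.*

Write $\omega^*\setminus Z=\bigcup_nR_n^*$, where the sets $R_n$ partition $\omega$. Take an unbounded, $<^*$-increasing sequence $(f_\xi)_{\xi<\mathfrak b}$ of increasing functions, and put
$$T_\xi=\Big(\bigcup_n\big(R_n\cap[0,f_\xi(n))\big)\Big)^*.$$
If $W=V^*$ approaches $Z$, then $V$ hits infinitely many $R_n$. Let $n'$ be the least $m\ge n$ such that $V$ hits $R_m$. Given $\xi$, choose $g(n)\in V\cap R_{n'}$ with $g(n)\ge f_\xi(n')$. For some $\eta$, we have $g(n)<f_\eta(n)\le f_\eta(n')$ infinitely often. Thus $W$ meets $T_\eta\setminus T_\xi$.

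**(b)** *If $U$ is a clopen neighbourhood of $p$, there is a tower in $U$ in which all clopen neighbourhoods of $p$ are unbounded.*

Take a strictly increasing well-ordered chain of clopen sets contained in $U\setminus\{p\}$ that cannot be extended at the end. It has no last element, and $p$ lies in the closure of its union $O$. If its cofinality is uncountable, take a cofinal subchain. Otherwise every neighbourhood of $p$ approaches the zero set $U\setminus O$, and (a) applies.

**Roots.** Choose a continuous $\varphi:\omega^*\to2^\omega$ that is injective on $\Pi$ and such that $G$ is a union of fibres. If a fibre $F\subseteq G$ has some $p\in\Pi$ in its interior, split it into a clopen neighbourhood $U$ of $p$ and the zero set $F\setminus U$. Leave the other fibres in $G$ whole. Call the resulting sets *roots*. Give each $U$ a tower from (b), and every other root a tower from (a).

Every clopen neighbourhood of a point of $\Pi$ is unbounded in the tower of some root. So is every $W$ meeting infinitely many roots. Indeed, choose $w_n\in W\cap G$ with $\varphi(w_n)\to r$ and $\varphi(w_n)\ne r$. The accumulation points of $(w_n)$ lie in the boundary of $\varphi^{-1}(r)$. Hence $W$ approaches a root whose tower comes from (a).

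**The tree.** We define zero sets $Z_s$ with towers $(T^s_\xi)_{\xi<\tau_s}$, indexed by nonempty sequences of countable length. At length one we put the roots. For $\delta<\tau_s$ of cofinality $\omega$, put
$$Z_{s^\frown\delta}=T^s_\delta\setminus\bigcup_{\xi<\delta}T^s_\xi .$$
At limit lengths, take intersections along all branches.

At each limit length $\alpha$, consider all $W$ that meet at least $\mathfrak c$ sets $Z_s$ with $s$ of length $\alpha$. Injectively assign one such $s$ to each of these $W$, and choose a nonempty clopen set $C_s\subseteq(W\cap Z_s)\setminus\Pi$.

Every node other than a root receives a tower from (a), with $C_s$ removed from its terms if $C_s$ is defined. The conclusion of (a) survives, because $W\setminus C_s$ approaches $Z_s$ whenever $W$ does. Thus $C_s$ is disjoint from $Z_t$ unless $t\subseteq s$, and the sets $C_s$ are pairwise disjoint.

Call $W$ *large* if it is unbounded in the tower of some node $s$. In that case it approaches $Z_{s^\frown\delta}$ for unboundedly many $\delta$: take $\delta=\sup\xi_n$, where $W$ meets every $T^s_{\xi_{n+1}}\setminus T^s_{\xi_n}$. Repeating this and using compactness, we find that $W$ meets $\mathfrak c$ sets $Z_t$ at the next limit length. Hence every large $W$ contains some $C_t$.

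**Every $W$ meeting infinitely many $C_s$ is large.** Let $W$ meet $C_{s_n}$ for distinct $s_n$, and write $\wedge$ for the longest common initial segment.

We may assume that $m_n=s_n\wedge s_k$ does not depend on $k>n$. To see this, apply Ramsey's theorem to triples $n<k<l$, comparing the lengths of $s_n\wedge s_k$ and $s_n\wedge s_l$. The first cannot always be longer, by well-foundedness. It cannot always be shorter, since then $s_k\wedge s_l=s_n\wedge s_k$ would be independent of $l$.

Now $m_n\subseteq m_{n+1}$, so after passing to a subsequence one of three cases holds.

* All $m_n$ are empty. Then $W$ meets infinitely many roots.
* All $m_n$ equal some $m\ne\emptyset$. Then $W$ meets $Z_{m^\frown\delta_n}$ for a strictly increasing sequence $(\delta_n)$, so it approaches $Z_{m^\frown\sup\delta_n}$.
* The $m_n$ strictly increase, with union $m$. For $n\ge1$ we have $C_{s_n}\subseteq Z_{m_n}\setminus Z_m$, so $W$ approaches $Z_m$.

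In each case $W$ is large.

**Conclusion.** Let $\mathcal A$ contain one set $A$ with $A^*=C_s$ for each $C_s$. Every neighbourhood of $p\in\Pi$ contains some $C_s$. Since $p$ belongs to none of them, it contains infinitely many.

Suppose $V$ hits distinct $A_n\in\mathcal A$. Choose disjoint infinite $V_n\subseteq V\cap A_n$ with $A_n\setminus V_n$ infinite. For each infinite $B\subseteq\omega$, the set $\bigcup_{n\in B}V_n$ almost contains a member of $\mathcal A$. No finite union of the $V_n$ does. Letting $B$ range over an AD family of size $\mathfrak c$ therefore gives $\mathfrak c$ distinct members. So $\mathcal A$ is rich. ∎

## 3. Three tools

The first tool is the standard pseudoradial modification.

**Lemma 3.1.** *The radially closed sets of a space $(Y,\tau)$ are the closed sets of a pseudoradial topology $\tau^r\supseteq\tau$.*

*Proof.* These sets are closed under intersections and, by passing to cofinal subsequences, under finite unions. If $y_\alpha\to y$ in $\tau$ and a radially closed set omits $y$, then it eventually omits $y_\alpha$. Thus $\tau$ and $\tau^r$ have the same convergent sequences, and $\tau^r$ is pseudoradial. ∎

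For a space $X$, let $\Delta$ be the compact space of all ultrafilters on the *set* $X$. Identify points of $X$ with principal ultrafilters. For $W\subseteq X$, put $[W]=\{u\in\Delta:W\in u\}$ and $W^*=[W]\setminus W$.

For a sequence of nonempty closed subsets of $\Delta$, define
$$\operatorname{Ls}_\alpha P_\alpha=\bigcap_\beta\overline{\bigcup_{\alpha\ge\beta}P_\alpha}.$$
This set is nonempty and closed. It is contained in $[W]$ exactly when $P_\alpha\subseteq[W]$ eventually.

For a countable index set, $\operatorname{Ls}_kP_k$ denotes the set of points all of whose neighbourhoods meet infinitely many $P_k$. For $\omega$-sequences this agrees with the definition above. We have
$$[W]\cap\operatorname{Ls}_kP_k=\operatorname{Ls}_k([W]\cap P_k),\tag{1}$$
where empty terms may be discarded.

Write $P\perp Q$, and call $P,Q$ *separated*, if there are disjoint **open** subsets $U,V$ of $X$ with $P\subseteq[U]$ and $Q\subseteq[V]$. The following lemma adapts the usual proof that regular Lindelöf spaces are normal.

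**Lemma 3.2.** *Let $P=\operatorname{Ls}_{k<\omega}P_k$ and $Q=\operatorname{Ls}_{m<\omega}Q_m$. Suppose that*
$$P_k\perp Q_m,\qquad P_k\perp Q,\qquad P\perp Q_m$$
*for all sufficiently large $k,m$. Then $P\perp Q$.*

*Proof.* Discard the exceptional terms. If $Q\subseteq[V]$, then $Q_m\subseteq[V]$ for almost all $m$. Combining finitely many separations, we obtain disjoint open sets $U_k,V'_k$ with $P_k\subseteq[U_k]$ and $Q_m\subseteq[V'_k]$ for every $m$. Similarly, there are disjoint open sets $U'_m,V_m$ with $Q_m\subseteq[V_m]$ and $P_k\subseteq[U'_m]$ for every $k$. The open sets
$$U=\bigcup_k\Big(U_k\cap\bigcap_{m\le k}U'_m\Big),\qquad V=\bigcup_m\Big(V_m\cap\bigcap_{k\le m}V'_k\Big)$$
are disjoint. Every $P_k$ lies in $[U]$, and every $Q_m$ lies in $[V]$. ∎

**Lemma 3.3.** *Let $\sigma_k$, $k<\omega$, be ordinals with $\omega<\operatorname{cf}\sigma_k\le\mathfrak c$. There are an infinite $I\subseteq\omega$, a regular $\lambda\le\mathfrak c$, and functions $f_\alpha\in\prod_{k\in I}\sigma_k$, $\alpha<\lambda$, such that every $g\in\prod_{k\in I}\sigma_k$ satisfies $g\le^*f_\alpha$ for all sufficiently large $\alpha$.*

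*Proof.* If infinitely many $\sigma_k$ have the same cofinality, use increasing cofinal sequences in those ordinals.

Otherwise we may assume that the cofinalities strictly increase. Let $a$ be the set of them. We use the following part of Shelah's pcf theorem [AM, §4]. If $a$ is a countable set of uncountable regular cardinals and $\lambda\in\operatorname{pcf}(a)$, then there is $b\subseteq a$ outside the ideal
$$J_{<\lambda}=\{d\subseteq a:\operatorname{pcf}(d)\subseteq\lambda\}$$
such that $\prod b$ has an increasing cofinal $\lambda$-sequence modulo $J_{<\lambda}$.

Let $\lambda$ be the least cofinality of a nonprincipal ultraproduct of $a$. Then $\sup a<\lambda\le|\prod a|\le\mathfrak c$, and $J_{<\lambda}$ consists exactly of the finite sets. Transfer the resulting sequence along cofinal maps into the $\sigma_k$. ∎

## 4. The embedding criterion

Call a countable set $S\subseteq X\setminus\{x\}$ *hard at $x$* if $x\in\overline S$ but no $\omega$-sequence in $S$ converges to $x$.

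**Theorem 4.1 (ZFC).** *Let $X$ be admissible, with witnessing neighbourhoods $U_n(x)$. Suppose that for every non-isolated $x$ there is a rich AD family $\mathcal A_x\subseteq[X]^\omega$ such that:*

* **(H1)** *$A\subseteq^*U_n(x)$ for every $A\in\mathcal A_x$ and every $n$;*
* **(H2)** *if $S$ is hard at $x$ and $V$ is a neighbourhood of $x$, then $S\cap V$ hits infinitely many members of $\mathcal A_x$.*

*Then $X$ is a dense subspace of a Hausdorff pseudoradial space of cardinality at most $\mathfrak c$.*

The new points will be pairwise separated closed subsets of $\Delta$, obtained by iterating $\operatorname{Ls}$. Lemma 3.2 handles countable limits. Uncountable limits will be placed inside countable limits of auxiliary sets, so that the same lemma separates them too.

In Steps 1–6 we fix a non-isolated point $x$. All sequences in these steps have length at most $\mathfrak c$.

### Step 1. Levels

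Put $G=\bigcap_nU_n(x)^*$. Let $N\subseteq G$ be the closed set of free ultrafilters converging to $x$.

Enumerate the open neighbourhoods of $x$ as $V_{\zeta,0}$, $\zeta<\theta$. By regularity, choose open neighbourhoods $V_{\zeta,n}$ of $x$ with $\overline{V_{\zeta,n+1}}\subseteq V_{\zeta,n}$. Define
$$H_\zeta=\bigcap_n[V_{\zeta,n}]\quad(\zeta<\theta),\qquad G_\zeta=G\cap\bigcap_{\eta<\zeta}H_\eta\quad(\zeta\le\theta).$$
Each $H_\zeta$ is a zero set of $\Delta$, and $G_\theta=N$.

The *level* $\ell(u)$ of $u\in G$ is the largest $\zeta\le\theta$ with $u\in G_\zeta$. A nonempty closed set $P\subseteq G$ is *flat* if $\ell$ is constant on it. We then write $\ell(P)$ for its level. A subset of $\Delta$ is *small* if it lies in $[S]$ for some countable $S$.

**(L1)** *Flat sets of different levels are separated. A flat set of level less than $\theta$ is separated from $\{x\}$. Also, $G\perp\{a\}$ for every $a\in X\setminus\{x\}$.*

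A flat set of level $\zeta<\theta$ misses some $[V_{\zeta,n}]$, by compactness. It therefore lies in $[X\setminus\overline{V_{\zeta,n+1}}]$. The point $x$ and all points of higher level lie in $[V_{\zeta,n+1}]$. The last assertion follows from the choice of the sets $U_n(x)$.

**(L2)** *Every nonempty closed $P\subseteq G$ has a flat subset $P\cap[W]$ of level $\min\ell[P]$.*

If the minimum is $\zeta<\theta$, choose $[W]$ meeting $P$ and missing $H_\zeta$. Otherwise $P$ itself is flat.

**(L3)** *The set $\Lambda=\bigcup\{\ell[G\cap[S]]:S\text{ countable}\}$ has cardinality at most $\mathfrak c$.*

Suppose $\zeta<\eta<\theta$ both occur as levels in $[S]$. A point of level $\eta$ shows that $[S]\cap H_\zeta\ne[S]\cap H_\eta$. Each $[S]$ has at most $\mathfrak c$ zero sets, and there are at most $\mathfrak c$ countable sets $S$.

### Step 2. Cores and cells

A *rich system* is a closed set $D\subseteq\Delta$ together with pairwise disjoint nonempty relatively clopen subsets, called *atoms*. We require that each $[W]$ meeting infinitely many atoms meets at least $\mathfrak c$ atoms.

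Its *core* consists of the points all of whose neighbourhoods meet infinitely many atoms. The core is a closed subset of $D$ and misses every atom. If the $P_k$ are nonempty closed subsets of distinct atoms, then $\operatorname{Ls}_kP_k$ lies in the core. Consequently, $[W]$ meets the core exactly when it meets infinitely many atoms.

By (H1), the sets $A^*$, $A\in\mathcal A_x$, are the atoms of a rich system on $G$. Let $K$ be its core. Let $\mathcal E$ be the family of nonempty intersections of $K$ with small zero sets of $\Delta$. Then $|\mathcal E|\le\mathfrak c$.

**(K)** *Every $E\in\mathcal E$ contains a nonempty set $K\cap[W]$ with $W$ countable.*

Write $E=K\cap\bigcap_n[W_n]$ with $(W_n)$ decreasing. Choose distinct $A_n\in\mathcal A_x$ such that $W_n$ hits $A_n$, and put $W=\bigcup_n(W_n\cap A_n)$. Then $[W]$ meets $K$. Since $W\setminus W_n\subseteq\bigcup_{i<n}A_i$ and $K$ misses each $[A_i]$, we have $K\cap[W]\subseteq E$.

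A *cell of level $\zeta$* is a flat set of level $\zeta$ of the form $E\cap G_\zeta$, where $E\in\mathcal E$. Nonempty relatively clopen subsets of cells are cells. By (L2), each $E\in\mathcal E$ contains a cell of every level in $\ell[E]$.

### Step 3. Auxiliary rich systems

A *request* is a pair $s=(E,\Sigma)$, where $E\in\mathcal E$ and $\Sigma$ is an uncountable set of the form $\ell[E]\cap[\beta,\sigma)$. By (L3), there are at most $\mathfrak c$ requests.

We use the familiar device of obtaining almost disjoint sets from sequences with different real limits. Fix an injection $h:\Lambda\to2^\omega$. Every uncountable subset of $2^\omega$ has $\mathfrak c$ condensation points. We can therefore assign pairwise distinct points $r_s\in2^\omega$ to the requests $s=(E,\Sigma)$, together with countably infinite sets $Q_s\subseteq\Sigma$ such that $h[Q_s]$ converges to $r_s$. The sets $Q_s$ are almost disjoint.

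For $\zeta\in Q_s$, choose a cell $C^s_\zeta\subseteq E$ of level $\zeta$. By (L2) and (1), we may shrink $Q_s$ and these cells so that
$$D_s=\operatorname{Ls}_{\zeta\in Q_s}C^s_\zeta$$
is flat. For $B\subseteq Q_s$, put $D_s(B)=\operatorname{Ls}_{\zeta\in B}C^s_\zeta$.

Call a set of levels *free* if its intersection with every $Q_s$ is finite.

**Lemma 4.2.**

1. *Let $B\subseteq Q_s$ be infinite. Suppose that the sets $P_k$ and $P=\operatorname{Ls}_kP_k$ are flat, that $B\cap\{\ell(P_k):k<\omega\}$ is finite, and that $P_k\perp D_s(B)$ for almost all $k$. Then $P\perp D_s(B)$. The last hypothesis is automatic if the levels $\ell(P_k)$ are pairwise distinct.*
2. *If $s\ne s'$, then $D_s\perp D_{s'}$. If $B,B'\subseteq Q_s$ are almost disjoint, then $D_s(B)\perp D_s(B')$.*
3. *Given uncountable sets $\Sigma_k\subseteq\Lambda$, there are an infinite $I\subseteq\omega$ and distinct $\varepsilon_k\in\Sigma_k$, $k\in I$, that form a free set.*

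*Proof.* (1) By (L1), almost every $C^s_\zeta$ with $\zeta\in B$ is separated from $P$ and from all $P_k$. Apply Lemma 3.2. If the levels of the $P_k$ are distinct, at most one of them equals $\ell(D_s)$.

(2) This follows from (1).

(3) Choose a condensation point $c_k$ of $h[\Sigma_k]$. On some infinite set $I$, these points converge to a point $r$. At most one request $s$ has $r_s=r$. Choose distinct $\varepsilon_k\in\Sigma_k$ with $h(\varepsilon_k)$ within $2^{-k}$ of $c_k$, avoiding $Q_s$ if that request exists. Since $h(\varepsilon_k)\to r$ along $I$, the resulting set is free. ∎

By Lemma 2.2, choose an infinite rich AD family $\mathcal B_s$ on each $Q_s$. For $B\in\mathcal B_s$, Lemma 4.2(2) gives $D_s\setminus D_s(B)=D_s(Q_s\setminus B)$. Hence $D_s(B)$ is relatively clopen in $D_s$, and
$$D_s(B)\perp D_s\setminus D_s(B).\tag{2}$$
Moreover, $[W]$ meets $D_s(B)$ exactly when $\{\zeta:[W]\cap C^s_\zeta\ne\emptyset\}$ hits $B$. Thus the sets $D_s(B)$, $B\in\mathcal B_s$, are the atoms of a rich system on $D_s$. Its core $K_s$ is nonempty.

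### Step 4. Good sets

We define families $\mathcal P_\rho$ by recursion on ordinals, writing $\mathcal P_{<\rho}$ for the union of the earlier ones. A small flat set $P$ belongs to $\mathcal P_\rho$ if one of the following holds.

* **(G0)** $P$ is relatively clopen in $K$.
* **(G1)** $P=\operatorname{Ls}_{k<\omega}P_k$, where the sets $P_k\in\mathcal P_{<\rho}$ have distinct levels forming a free set.
* **(G2)** $P$ is relatively clopen in some $K_s$, and every nonempty relatively clopen subset of $D_s$ contains $\operatorname{Ls}_\alpha P_\alpha$ for some sequence in $\mathcal P_{<\rho}$.

Call $P$ *good* if it belongs to some $\mathcal P_\rho$. Its *rank* is the least such $\rho$. The ranks are bounded, since the good sets form a set.

By induction using (1), nonempty relatively clopen subsets of good sets are good. This yields the following fact.

**(∗)** *If each closed set $F_k$, $k<\omega$, contains good sets of uncountably many levels, then $\operatorname{Ls}_kF_k$ contains a good set.*

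Indeed, Lemma 4.2(3) gives good sets $P_k\subseteq F_k$, for $k$ in an infinite set, whose levels are distinct and form a free set. By (L2), some $[W]\cap\operatorname{Ls}_kP_k$ is flat. It is good by (1) and (G1).

Call a cell $C$ *approximable* if $C=E\cap G_\sigma$ for some $E\in\mathcal E$ and some $\sigma$ of uncountable cofinality with the following property. For every $\beta<\sigma$, the set $E$ contains good sets of uncountably many levels in $[\beta,\sigma)$.

In this situation $\operatorname{cf}\sigma\le\mathfrak c$ by (L3). By compactness,
$$C\subseteq[V]\quad\Longrightarrow\quad E\cap G_\beta\subseteq[V]\text{ for some }\beta<\sigma.\tag{3}$$

**Lemma 4.3.** *If every nonempty relatively clopen subset of every $C^s_\zeta$, $\zeta\in Q_s$, is approximable, then $K_s$ is good.*

*Proof.* Let $R$ be a nonempty relatively clopen subset of $D_s$. By (1), we have $R=\operatorname{Ls}_kC_k$ for approximable cells $C_k=E_k\cap G_{\sigma_k}$. Take $I$ and $(f_\alpha)_{\alpha<\lambda}$ from Lemma 3.3. By (∗), choose good sets
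$$P_\alpha\subseteq\operatorname{Ls}_{k\in I}\big(E_k\cap G_{f_\alpha(k)}\big).$$

Suppose $R\subseteq[V]$. Then $C_k\subseteq[V]$ for almost all $k$. For these $k$, (3) gives $g(k)<\sigma_k$ with $E_k\cap G_{g(k)}\subseteq[V]$. For all sufficiently large $\alpha$ we have $g\le^*f_\alpha$, and hence $P_\alpha\subseteq[V]$.

Since $R$ is the intersection of its clopen supersets, $\operatorname{Ls}_\alpha P_\alpha\subseteq R$. Thus (G2) applies to $K_s$. ∎

**Lemma 4.4.** *Every cell contains a good set or is approximable.*

*Proof.* We use induction on the level. Let $C$ be a cell of level $\zeta$ containing no good set. Among all $E\in\mathcal E$ with $E\cap G_\zeta=C$, choose one that minimizes
$$\sigma=\sup\{\eta+1:\eta\in\ell[E],\ \eta<\zeta\}.$$
Then $\sigma\le\zeta$ and $C=E\cap G_\sigma$. If $\sigma=0$, then $E=C$, which contains a good set by (K) and (G0). So $\sigma>0$.

Fix $\beta<\sigma$. Let $\Gamma$ be the set of levels in $[\beta,\sigma)$ of good subsets of $E$. Suppose that $\Gamma$ is countable, and put
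$$E'=E\cap\bigcap_{\eta\in\Gamma}H_\eta .$$
Then $E'\in\mathcal E$, $E'\cap G_\zeta=C$, and no point of $E'$ has its level in $\Gamma$.

The set $E'\cap G_\beta$ contains no good set. A good subset of level below $\sigma$ would have its level in $\Gamma$, and any other good subset would lie in $C$.

The set $\Sigma=\ell[E']\cap[\beta,\sigma)$ is uncountable. Otherwise $E'\cap\bigcap_{\eta\in\Sigma}H_\eta$ would contradict the minimality of $\sigma$. Hence $s=(E',\Sigma)$ is a request.

Every nonempty relatively clopen subset of a set $C^s_\eta$ is a cell of level less than $\zeta$ inside $E'\cap G_\beta$. It contains no good set, so it is approximable by the induction hypothesis. Lemma 4.3 shows that $K_s$ is good. But $K_s\subseteq E'\cap G_\beta$, a contradiction.

Thus $\Gamma$ is uncountable for every $\beta<\sigma$. In particular, $\sigma$ is a limit ordinal. If there were an $\omega$-sequence $\beta_k\nearrow\sigma$, then (∗) would give a good subset of $\operatorname{Ls}_k(E\cap G_{\beta_k})=C$. Therefore $\operatorname{cf}\sigma>\omega$, and $C$ is approximable. ∎

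**Corollary 4.5.** *If $S$ is hard at $x$, there is a sequence of good sets with $\operatorname{Ls}_\alpha P_\alpha\subseteq[S]\cap N$.*

*Proof.* By (H2) and compactness, $C=K\cap[S]\cap N$ is nonempty. It is a cell of level $\theta$. If it contains a good set, use a constant sequence. Otherwise $C=E\cap G_\sigma$ is approximable. Choose good sets $P_\alpha\subseteq E\cap G_{\beta_\alpha}$, where $(\beta_\alpha)$ is increasing and cofinal in $\sigma$. ∎

### Step 5. A well-founded forest

For each good set, fix a clause and witnesses that establish its goodness at its rank.

Within each of our rich systems, make the following reservations. For every pair $(t,W)$, where $t\in\mathfrak c^{<\omega}$, $W$ is countable and $[W]$ meets the core, reserve $\aleph_1$ atoms meeting $[W]$. Different pairs are to receive disjoint sets of atoms. A recursion of length at most $\mathfrak c$ achieves this, because each pair has at least $\mathfrak c$ candidates.

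We construct a forest $T_x\subseteq\mathfrak c^{<\omega}$ whose nodes $t$ carry flat labels $P_t$. For each hard set, fix a sequence from Corollary 4.5. Introduce one root for each term of each such sequence, labelled by that term. There are at most $\mathfrak c$ roots.

A node introduced with a good label has type 0, 1 or 2, according to the clause fixed for that label. Its children are defined as follows.

**Type 0.** Write $P_t=K\cap[W]$ with $W$ countable. For each atom $A^*$ reserved for $(t,W)$, use (L2) to choose an infinite $A'\subseteq(A\cap W)\setminus\{x\}$ with $(A')^*$ flat. Select sets $A'_k$, $k<\omega$, from distinct atoms so that their levels form a free set. If infinitely many candidates have the same level, use those. Otherwise uncountably many levels occur, and Lemma 4.2(3) applies. Label $t^\frown k$ by $(A'_k)^*$. These children are *leaves* and have no children.

**Type 1.** Label the children by the good sets witnessing (G1).

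**Type 2.** Write $P_t=K_s\cap[W]$ with $W$ countable. Choose distinct atoms $D_s(B_k)$ reserved for $(t,W)$, and label $t^\frown k$ by $D_s(B_k)\cap[W]$. Call these children *atomic nodes*. By (G2), the label of each atomic node contains the upper limit of a sequence of good sets of rank less than that of $P_t$. Use that sequence to label the children of the atomic node.

The forest is well founded, since the ranks of good labels decrease along branches. At every node other than a leaf, the upper limit of the children's labels lies in the node's label.

Define recursively
$$Z_t=P_t\ \text{ for leaves},\qquad Z_t=\operatorname{Ls}_\alpha Z_{t^\frown\alpha}\ \text{ for all other nodes}.$$
Then $\emptyset\ne Z_t\subseteq P_t$, so $Z_t$ is flat. At a leaf, $Z_t=(A')^*=\operatorname{Ls}_{a\in A'}\{a\}$.

### Step 6. Separation

**Lemma 4.6.** *If $t\ne t'$ and both $Z_t$ and $Z_{t'}$ have level less than $\theta$, then $Z_t\perp Z_{t'}$.*

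*Proof.* We first show that, regardless of levels,
$$Z_t\perp D_s\quad\text{for every }s,\text{ if }t\text{ is a leaf or has type 0 or 1}.\tag{4}$$
At a leaf, each singleton $\{a\}$ with $a\in A'$ is separated from $G$. Also, $Z_t$ is separated from all but at most one $C^s_\zeta$. Lemma 3.2 gives (4). For type 0, apply Lemma 4.2(1) and the result for leaves. For type 1, apply Lemma 4.2(1) directly.

Now suppose that $t'$ is atomic, with atom $D_s(B)$. If $t$ is a leaf or has type 0 or 1, use (4). Otherwise $Z_t$ lies either in some $D_{s'}$ with $s'\ne s$, or in $K_s$, or in a different atom of $D_s$. The conclusion follows from Lemma 4.2(2) or from (2). By symmetry, this settles all pairs containing an atomic node.

For the remaining pairs, use induction on the pair of well-founded ranks of $t,t'$ in the forest, ordered coordinatewise. Both $Z_t$ and $Z_{t'}$ are upper limits of $\omega$-sequences. We check the hypotheses of Lemma 3.2.

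Since $Z_t$ misses the closed set $N$, almost all children of $t$, if it has any, have level less than $\theta$. The same holds for $t'$.

If neither node is a leaf, then for all sufficiently large $k,m$ the induction hypothesis applies to each of the pairs
$$(t^\frown k,\ t'^\frown m),\qquad(t^\frown k,\ t'),\qquad(t,\ t'^\frown m).$$

If only $t$ is a leaf, its singleton terms are separated from all subsets of $G$. The induction hypothesis gives $Z_t\perp Z_{t'^\frown m}$ for almost all $m$.

If both are leaves, they come from distinct members of $\mathcal A_x$. After discarding finitely many terms, their singleton terms are distinct points of $X\setminus\{x\}$. These are separated from one another and from $G$.

Lemma 3.2 applies in every case. ∎

### Step 7. The extension

Carry out Steps 1–6 for every non-isolated $x$, now writing $G^x$ and $N^x$ for $G$ and $N$. Put
$$Y=X\sqcup\{(x,t):t\in T_x,\ Z_t\cap N^x=\emptyset\}.$$
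Then $|Y|\le\mathfrak c$. Set $Z(a)=\{a\}$ for $a\in X$, and $Z(x,t)=Z_t$. For open $U\subseteq X$, define
$$\widehat U=\{y\in Y:Z(y)\subseteq[U]\}.$$
We have $\widehat U\cap\widehat V=\widehat{U\cap V}$ and $\widehat U\cap X=U$. These sets therefore form a base for a topology $\tau$ that induces the original topology on $X$.

This topology is Hausdorff. Indeed, $Z(y)\perp Z(y')$ for all $y\ne y'$, by the Hausdorff property of $X$, (L1), Lemma 4.6, and the fact that $G^x\perp G^{x'}$ for $x\ne x'$.

For $t\in T_x$, put $y_t=x$ if $Z_t\subseteq N^x$, and $y_t=(x,t)$ otherwise.

If $t$ is not a leaf, then $y_{t^\frown\alpha}\to y_t$ in $\tau$. To see this, let $y_t\in\widehat U$. Then $Z_t\subseteq[U]$, so eventually $Z_{t^\frown\alpha}\subseteq[U]$. Thus eventually $y_{t^\frown\alpha}\in\widehat U\cup\{x\}$. If the value $x$ occurs cofinally often, then $Z_t$ meets $N^x$, so $x=y_t\in\widehat U$. Similarly, at a leaf with $Z_t=(A')^*$, the set $A'$ converges to $y_t$.

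Induction on the forest now gives, for every $S\subseteq X$,
$$Z_t\subseteq[S]\quad\Longrightarrow\quad y_t\text{ belongs to every radially closed set containing }S.\tag{5}$$

By Lemma 3.1, $(Y,\tau^r)$ is Hausdorff and pseudoradial. Taking $S=X$ in (5) shows that $X$ is dense in it. It remains to show that $\tau^r$ induces the original topology on $X$.

Let $H\subseteq Y$ be radially closed. Suppose that $x\in X\setminus H$ lies in the original closure of $H\cap X$. By countable tightness, $x\in\overline S$ for some countable $S\subseteq H\cap X$. No sequence in $S$ converges to $x$, so $S$ is hard at $x$.

The roots $t_\alpha$ associated with $S$ satisfy $\operatorname{Ls}_\alpha Z_{t_\alpha}\subseteq[S]\cap N^x$. Inclusion in $N^x$ gives $y_{t_\alpha}\to x$. Inclusion in $[S]$ and (5) give $y_{t_\alpha}\in H$ eventually. Hence $x\in H$, a contradiction. Thus $H\cap X$ is closed in $X$, and Theorem 4.1 is proved. ∎

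## 5. Proofs of Theorems A and B

Fix a non-isolated $x\in X$, and define $G$ and $N$ as in Step 1. In each case we produce the family $\mathcal A_x$ required by Theorem 4.1.

**Proof of Theorem A.** Let the filter of deleted neighbourhoods of $x$ be the intersection of a countable set $\Pi$ of ultrafilters. Then $\Pi\subseteq N\subseteq G$. Identify the set $X$ with $\omega$, and obtain $\mathcal A_x$ from Lemma 2.2. Condition (H1) holds.

If $S$ is hard at $x$, then $S\in p$ for some $p\in\Pi$. For every neighbourhood $V$ of $x$, we have $S\cap V\in p$. This gives (H2). ∎

**Proof of Theorem B.** By Lemma 2.1, it suffices to work under $\mathsf R(X)$. Let $\mathcal D$ consist of the sets $A\in[X]^\omega$ satisfying one of
$$A^*\subseteq N,\qquad A^*\subseteq G\setminus N,\qquad A^*\cap G=\emptyset .$$
This family is open dense. Indeed, if $A^*$ meets $G$, the sets $A\cap U_n(x)$ have an infinite pseudointersection $B\subseteq A$. Either $B$ converges to $x$, or some infinite subset of $B$ misses a neighbourhood of $x$.

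Choose a rich maximal AD family $\mathcal A\subseteq\mathcal D$, and put $\mathcal A_x=\{A\in\mathcal A:A^*\subseteq G\}$. Then (H1) holds.

Suppose $W$ hits distinct $A_n\in\mathcal A_x$. The set $W'=\bigcup_n(W\cap A_n\cap U_n(x))$ hits all of them, and $(W')^*\subseteq G$. It hits $\mathfrak c$ members of $\mathcal A$, all of which belong to $\mathcal A_x$. So $\mathcal A_x$ is rich.

Finally, let $S$ be hard at $x$, and suppose that $S\cap V$ hits only finitely many members $A_1,\dots,A_m$ of $\mathcal A_x$. None of these converges to $x$, so each $A_i^*$ misses $N$. By compactness, some neighbourhood $V'\subseteq V$ of $x$ is almost disjoint from all of them.

The sets $S\cap V'\cap U_n(x)$ have an infinite pseudointersection $B\subseteq S\cap V'$. By maximality, $B$ hits a member of $\mathcal A$. Since $B^*\subseteq G$, this member belongs to $\mathcal A_x$. It differs from every $A_i$, a contradiction. Thus (H2) holds. ∎

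## 6. Proofs of Theorems C and D

**Proof of Theorem C.** (1) Suppose $X$ is a subspace of such a space $Y$. Uniqueness of limits of constant sequences implies that $Y$ is $T_1$.

Given an infinite $A\subseteq\omega$, choose an open $U_A\subseteq Y$ with $U_A\cap X=\operatorname{cl}_XA$. Since $X$ meets $A^*$, the set $A\cup(Y\setminus U_A)$ is not closed. Some transfinite sequence in it therefore converges to a point of $U_A\setminus A$. This sequence is eventually in $A$, and by $T_1$ no value occurs cofinally often. Its length is thus $\omega$. So some infinite subset of $A$ converges to a point of $U_A$.

In particular, some infinite $B\subseteq\omega$ converges to a point $y$. Choose an infinite $A\subseteq B$ with $B\setminus A$ infinite. An infinite subset of $A$ converges to a point of $U_A$, and this point must be $y$. Hence $B\subseteq^*U_A\cap\omega=A$, a contradiction.

(2) Fix a free ultrafilter $p$ on $\omega$. Let $X=(\omega\times(\omega+1))\cup\{\infty\}$, where each column is open and has its usual compact topology. The basic neighbourhoods of $\infty$ are
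$$\{\infty\}\cup\big((\omega\setminus m)\times\omega\big)\cup\big((P\setminus m)\times\{\omega\}\big),\qquad m<\omega,\ P\in p .$$
This space is countable and Hausdorff. The closure of each neighbourhood of $\infty$ contains all but finitely many columns. Hence every open cover has a finite subfamily with dense union. So $X$ is H-closed, that is, closed in every Hausdorff space containing it.

Closed subspaces of pseudoradial spaces are pseudoradial. However, the closed subspace $(\omega\times\{\omega\})\cup\{\infty\}$ of $X$ is homeomorphic to $\omega\cup\{p\}$, in which $\omega$ is radially closed but not closed. ∎

**Proof of Theorem D.** We use increasing unions, as in Sleziak's treatment of powers of the Sierpiński space. Give the power set $Y$ of the Cantor set the topology $\tau$ of pointwise convergence of characteristic functions. By Lemma 3.1, $(Y,\tau^r)$ is Hausdorff and pseudoradial. Its cardinality is $2^{\mathfrak c}$.

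Let $H\subseteq Y$ be radially closed and contain the countable family of clopen subsets of the Cantor set. Every finite set is the intersection of a decreasing sequence of clopen sets, so it belongs to $H$. Every infinite set is the union, and hence the $\tau$-limit, of an increasing transfinite sequence of sets of smaller cardinality. Induction on cardinality gives $H=Y$. The clopen sets therefore form a countable dense subset of $(Y,\tau^r)$. ∎
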